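\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Sharp asymptotics for irreducible subcube partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of $\{0,1\}^n$ into subcubes is irreducible if no proper subcube is a union of two or more of its parts. In 2023, Filmus, Hirsch, Kurz, Riazanov, Smal and Vinyals conjectured that for $n\ge5$ such a partition has at most $\frac58\cdot2^n$ parts, and that at most $\frac14\cdot2^n$ of them are single points. We disprove both conjectures and determine both maxima asymptotically: they are $(\frac23-o(1))2^n$ and $(\frac13-o(1))2^n$. The proof rests on a matching built from five symmetric chain decompositions.

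We also answer, up to an additive error of $3$, the question of how large the minimum dimension of a tight irreducible partition can be. The answer is $n-\log_2n-O(1)$, and this remains true if all parts must have the same dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

A string $u\in\{0,1,*\}^n$ describes a \emph{subcube} of $\{0,1\}^n$, consisting of the vectors obtained by replacing each joker $*$ with $0$ or $1$. Its \emph{dimension} is the number of jokers, and its \emph{codimension} is the number of other symbols. A \emph{subcube partition of length $n$} is a partition of $\{0,1\}^n$ into subcubes. Parts of dimension $0$ and $1$ are called \emph{points} and \emph{edges}. The partition is \emph{tight} if every coordinate is fixed in some part. It is \emph{irreducible} if no subcube other than $\{0,1\}^n$ is a union of two or more parts. For example,
\begin{equation}\label{eq:pinwheel}
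000,\qquad 1{*}0,\qquad 01{*},\qquad {*}01,\qquad 111
\end{equation}
is a tight irreducible partition of length $3$.

Subcube partitions are the same objects as unsatisfiable hitting formulas, and the irreducible ones are the pieces from which all others are assembled by substitution. They were studied in this language by Kullmann and Zhao~\cite{KZ} and by Peitl and Szeider~\cite{PS}. Irreducible partitions into edges had been constructed earlier by Perezhogin~\cite{Per}.

The extremal theory was developed by Filmus, Hirsch, Kurz, Riazanov, Smal and Vinyals~\cite{FH}. Let $s(n)$ be the maximum number of parts, and $p(n)$ the maximum number of points, in an irreducible subcube partition of length $n$. Using explicit constructions and Forcade's bound for maximal matchings of the cube~\cite{For}, they obtained the following.

\begin{theorem}[\cite{FH}]\label{thm:old}
For $n\ge5$, we have $p(n)\ge2^{n-2}$ and
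\[
\frac58\cdot2^n\le s(n)\le\frac{2n-1}{3n-1}\cdot2^n.
\]
\end{theorem}

They conjectured that both constructions are optimal.

\begin{conj}[\cite{FH}]\label{conj:size}
For $n\ge5$, we have $s(n)=\frac58\cdot2^n$.
\end{conj}

\begin{conj}[\cite{FH}]\label{conj:points}
For $n\ge5$, we have $p(n)=2^{n-2}$.
\end{conj}

Our main result determines both functions asymptotically. It is the upper bound in Theorem~\ref{thm:old} that has the correct constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$,
\[
\Big(\frac23-\frac{C}{\sqrt n}\Big)2^n\le s(n)\le\frac{2n-1}{3n-1}\cdot2^n
\qquad\text{and}\qquad
\Big(\frac13-\frac{C}{\sqrt n}\Big)2^n\le p(n)\le\frac{n-1}{3n-1}\cdot2^n.
\]
For large $n$, a single tight irreducible partition satisfies both lower bounds.
\end{theorem}

\begin{cor}
Conjectures~\ref{conj:size} and~\ref{conj:points} are false for every sufficiently large $n$.
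\end{cor}

We express the number of parts by the weighted count that Cheng, Wang, Xu and Yip~\cite{CWXY} used for $k$-neighborly families of boxes. A vector covered by a string with $t$ jokers gets weight $2^{-t}$, and vectors are grouped into pairs whose members cannot both be heavy. In~\cite{CWXY} the pairs are antipodal and the heavy vectors are further limited by Kleitman's theorem. Here the pairs are adjacent, and Kleitman's theorem is not needed. The count recovers the upper bounds, which are essentially those of~\cite{FH,For}. The new content of Theorem~\ref{thm:main} is in the lower bounds. For these we take a partition on which the count is almost tight, merge parts until it becomes irreducible, and show that very little weight is lost.

The authors of~\cite{FH} also considered partitions with only large parts. Let $\delta(n)$ be the largest integer such that some tight irreducible partition of length $n$ has all parts of dimension at least $\delta(n)$. A partition of length $n$ is \emph{$(n,k)$-homogeneous} if all its parts have codimension $k$. They asked how large $\delta(n)$ is, and for which $n$ and $k$ there are tight irreducible homogeneous partitions. It is necessary that $n<2^k$, while in the earlier constructions known to us $n$ is at most polynomial in $k$. We show that the exponential bound is sharp up to a factor of $8$.

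\begin{theorem}\label{thm:hom}
Let $k\ge8$ and $5k\le n\le k+2^{k-3}$. Then there is a tight irreducible $(n,k)$-homogeneous subcube partition.
\end{theorem}

\begin{cor}\label{cor:dim}
For every $n\ge45$,
\[
n-\lceil\log_2n\rceil-3\le\delta(n)\le n-\lceil\log_2(n+1)\rceil.
\]
\end{cor}

\medskip
\noindent\textbf{Notations.}
We regard $\{0,1\}^n$ as a graph in which two vectors are adjacent when they differ in one coordinate. The \emph{level} $|x|$ of $x$ is its number of ones, $e_i$ is the $i$-th unit vector, and vectors are added modulo $2$. A subcube is \emph{proper} if it is not the whole cube. For a partition $\cP$, a subcube is \emph{$\cP$-closed} if it is a union of parts of $\cP$. All implied constants are absolute.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} contains the weighted count and the facts we need about symmetric chains. Theorem~\ref{thm:main} is proved in Section~\ref{sec:large}, and Theorem~\ref{thm:hom} and Corollary~\ref{cor:dim} in Section~\ref{sec:hom}. Section~\ref{sec:conclusion} lists some remaining questions.

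\section{Preliminaries}\label{sec:prelim}

Let $\cF$ be a subcube partition. Following~\cite{CWXY}, put $f(x)=2^{-t}$ if the part containing $x$ has dimension $t$. Each part has total weight $1$, so
\begin{equation}\label{eq:count}
|\cF|=\sum_{x\in\{0,1\}^n}f(x).
\end{equation}

We will produce irreducible partitions by merging parts.

\begin{prop}\label{prop:merge}
For every subcube partition $\cP$ with at least two parts, there is an irreducible subcube partition all of whose parts are proper $\cP$-closed subcubes.
\end{prop}

\begin{proof}
As long as some proper subcube is a union of two or more current parts, replace those parts by their union. The number of parts decreases at each step, and all parts remain proper and $\cP$-closed.
\end{proof}

Next we recall the symmetric chain decomposition of Greene and Kleitman~\cite{GK}. For $y\in\{0,1\}^m$ and $0\le j\le m$, let
\[
S_j(y)=\sum_{i\le j}(2y_i-1),\qquad a(y)=\max_{0\le j\le m}S_j(y),\qquad b(y)=a(y)-S_m(y).
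\]
Call $j$ a \emph{peak} of $y$ if $S_j(y)=a(y)$. If $b(y)>0$, the last peak $j$ satisfies $j<m$ and $y_{j+1}=0$, and we define $\varphi(y)=y+e_{j+1}$. The following properties are standard.

\begin{prop}\label{prop:GK}
Let $m\ge1$ and $q\ge0$ be integers.
\begin{enumerate}
\item[(i)] The map $\varphi$ is a bijection from $\{y:b(y)>0\}$ to $\{y:a(y)>0\}$. It increases $a$ by $1$ and decreases $b$ by $1$.
\item[(ii)] Changing one coordinate from $0$ to $1$ increases $a$ by $0$, $1$ or $2$, and changes $b$ by at most $2$.
\item[(iii)] For uniformly random $y$, each of the events $a(y)\le q$ and $b(y)\le q$ has probability $O((q+1)m^{-1/2})$. Their intersection has probability $O((q+1)^3m^{-3/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
If $j<m$ is the last peak of $y$, then $j+1$ is the first peak of $\varphi(y)$, with value $a(y)+1$. Conversely, if $a(z)>0$ and $i$ is the first peak of $z$, then $z_i=1$ and $i-1$ is the last peak of $z+e_i$. This proves (i). For (ii), note that the change adds $2$ to a final segment of the sequence $(S_j)$.

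By (i), iterating $\varphi$ splits $\{0,1\}^m$ into chains on which $a+b$ is constant. A chain with $a+b=\ell$ runs from level $h=(m-\ell)/2$ to level $m-h$. So there are $N=\binom{m}{\lfloor m/2\rfloor}=O(2^m/\sqrt m)$ chains. Each has at most $q+1$ vectors with $a\le q$, and at most $q+1$ with $b\le q$. The number of chains with $a+b=\ell$ is
\[
\binom mh-\binom m{h-1}=\binom mh\frac{\ell+1}{m-h+1}\le\frac{2(\ell+1)N}{m}.
\]
Summing over the pairs $(a,b)\in\{0,\dots,q\}^2$ gives the last estimate.
\end{proof}

Finally, we need Tarsi's lemma.

\begin{theorem}[see \cite{AL}]\label{thm:Tarsi}
A minimally unsatisfiable CNF formula in which $n$ variables occur has at least $n+1$ clauses.
\end{theorem}

Each part of a subcube partition is the set of assignments falsifying one clause, and these clauses form a minimally unsatisfiable formula. Hence a tight partition of length $n$ has at least $n+1$ parts.

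\section{The asymptotics of $s(n)$ and $p(n)$}\label{sec:large}

We first derive the upper bounds from the weighted count.

\begin{claim}\label{claim:upper}
Let $\cF$ be an irreducible partition of length $n\ge2$ with $p$ points. Then $p\le\frac{n-1}{3n-1}2^n$ and $|\cF|\le\frac{2n-1}{3n-1}2^n$.
\end{claim}

\begin{poc}
Two adjacent vectors cannot both be points. So a subcube of dimension $t\ge1$ contains at most $2^{t-1}$ points. The outside neighbors of a part of dimension $t$ lie in $n-t$ translates of that part. Counting the neighbors of points gives
\[
np\le\sum_{B\in\cF,\ \dim B\ge1}(n-\dim B)\frac{|B|}{2}\le\frac{n-1}{2}(2^n-p),
\]
which is the first bound. By~\eqref{eq:count} we have $|\cF|\le p+\frac12(2^n-p)$, which gives the second.
\end{poc}

For the count to be almost tight, about one third of the vectors must have weight $1$ and almost all the others weight $\frac12$. We therefore take the levels $0\pmod3$ as points, and match the levels $1\pmod3$ with the levels $2\pmod3$. This pattern is a standard way of producing small maximal matchings. The difficulty is that the matching must create few closed subcubes.

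The main obstacle is a copy of~\eqref{eq:pinwheel}. Define a \emph{pinwheel} to be a triple of edges
\begin{equation}\label{eq:triple}
\{x+e_\alpha,\,x+e_\alpha+e_\beta\},\qquad
\{x+e_\beta,\,x+e_\beta+e_\gamma\},\qquad
\{x+e_\gamma,\,x+e_\gamma+e_\alpha\},
\end{equation}
where $\alpha,\beta,\gamma$ are distinct coordinates at which $x$ is $0$. For the rest of the section, $n$ is sufficiently large.

\subsection{Two matchings}

Split the coordinates into five ordered blocks of sizes $\lfloor n/5\rfloor$ or $\lceil n/5\rceil$, indexed by $c\in\mathbb Z_5$. Write $x^c$ for the restriction of $x$ to block $c$. When $b(x^c)>0$, let $\varphi_c(x)$ be the result of applying $\varphi$ to that block. Define
\[
\sigma(x)=\sum_{c\in\mathbb Z_5}\big((c+1)|x^c|-a(x^c)\big)\in\mathbb Z_5.
\]
Proposition~\ref{prop:GK}(i) gives
\begin{equation}\label{eq:sigma}
\sigma(\varphi_c(x))=\sigma(x)+c.
\end{equation}
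Let $M_0$ be the set of all edges $\{u,\varphi_c(u)\}$ such that
\[
|u|\equiv1\pmod3,\qquad c=2\sigma(u),\qquad b(u^c)>0.
\]

\begin{claim}\label{claim:matching}
$M_0$ is a matching. An unmatched vector $u$ with $|u|\equiv1\pmod3$ has $b(u^c)=0$ for some $c$. An unmatched vector $v$ with $|v|\equiv2\pmod3$ has $a(v^c)=0$ for some $c$.
\end{claim}

\begin{poc}
Suppose that $v=\varphi_c(u)$ with $c=2\sigma(u)$. By~\eqref{eq:sigma}, $\sigma(v)=3\sigma(u)$, and hence $c=4\sigma(v)$. Thus $v$ determines $c$, and then also $u$, so $M_0$ is a matching. The statement about $u$ holds by definition.

Now let $|v|\equiv2\pmod3$ and $c=4\sigma(v)$. If $a(v^c)>0$, then $v=\varphi_c(u)$ for some $u$, and $2\sigma(u)=2(\sigma(v)-c)=4\sigma(v)=c$. So $v$ is matched.
\end{poc}

\begin{claim}\label{claim:nopinwheel}
$M_0$ contains no pinwheel.
\end{claim}

\begin{poc}
Suppose that the edges~\eqref{eq:triple} belong to $M_0$. Write $\xi\to\eta$ for each of the ordered pairs $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$, and let $c_\xi$ be the block containing $\xi$. If $\xi\to\eta$, then
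\begin{equation}\label{eq:arrow}
c_\eta=2\sigma(x+e_\xi)\qquad\text{and}\qquad\varphi_{c_\eta}(x+e_\xi)=x+e_\xi+e_\eta.
\end{equation}
If moreover $c_\xi\ne c_\eta$, then $x$ and $x+e_\xi$ agree on block $c_\eta$, so $\varphi_{c_\eta}(x)=x+e_\eta$. By~\eqref{eq:sigma},
\begin{equation}\label{eq:step}
\sigma(x+e_\eta)=\sigma(x)+c_\eta\qquad\text{whenever }\xi\to\eta\text{ and }c_\xi\ne c_\eta.
\end{equation}
There are three cases.

\smallskip
\noindent\textbf{Case 1.} The three blocks are distinct. By~\eqref{eq:arrow} and~\eqref{eq:step}, $c_\eta=2\sigma(x)+2c_\xi$ whenever $\xi\to\eta$. Subtracting these equations from one another gives
\[
c_\beta-c_\alpha=2(c_\alpha-c_\gamma)=4(c_\gamma-c_\beta)=8(c_\beta-c_\alpha).
\]
Since $7\ne0$ in $\mathbb Z_5$, we get $c_\alpha=c_\beta$, a contradiction.

\smallskip
\noindent\textbf{Case 2.} Exactly two blocks coincide. After a cyclic relabeling, $c_\alpha=c_\beta\ne c_\gamma$. Then~\eqref{eq:step} applies to $\eta=\gamma$ and to $\eta=\alpha$. Together with~\eqref{eq:arrow}, it gives
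\[
2\sigma(x)+2c_\gamma=c_\alpha=c_\beta=2\sigma(x)+2c_\alpha.
\]
Hence $c_\gamma=c_\alpha$, a contradiction.

\smallskip
\noindent\textbf{Case 3.} All three coordinates lie in one block $c$. Let $y=x^c$, and let $i<j<l$ be their positions in this block. By~\eqref{eq:arrow}, $\sigma$ takes the same value at $x+e_\alpha$, $x+e_\beta$ and $x+e_\gamma$. So $a(y+e_i)$, $a(y+e_j)$ and $a(y+e_l)$ are congruent modulo $5$. By Proposition~\ref{prop:GK}(ii), they are equal.

Suppose that $i\to j\to l\to i$. Then $l-1$ is a peak of $y+e_j$. Since $S_{l-1}(y+e_i)=S_{l-1}(y+e_j)$, it is also a peak of $y+e_i$. But the last peak of $y+e_i$ is $j-1<l-1$.

Otherwise $i\to l\to j\to i$. Then $j-1$ is a peak of $y+e_l$. Since $S_{j-1}(y+e_j)=S_{j-1}(y+e_l)$, it is also a peak of $y+e_j$. But the last peak of $y+e_j$ is $i-1<j-1$. Both orientations are therefore impossible.
\end{poc}

A second, much sparser matching will prevent large subcubes from being closed. Put $D=\lceil3\log_2n\rceil+3$, so that $2^D\ge8n^3$.

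\begin{claim}\label{claim:sparse}
There is a matching $M_1$ with at most $2^n/n$ edges such that every proper subcube of dimension at least $D$ contains exactly one end of some edge of $M_1$.
\end{claim}

\begin{poc}
Select each edge of the cube independently with probability $n^{-2}$. Let $M_1$ consist of the selected edges that meet no other selected edge. A given edge lies in $M_1$ with probability $n^{-2}(1-n^{-2})^{2n-2}\ge\frac12n^{-2}$. By Markov's inequality, $|M_1|\le2^n/n$ with probability at least $\frac12$.

Let $B$ be a proper subcube of dimension at least $D$, and let $i$ be a coordinate fixed in $B$. Consider the edges $\{x,x+e_i\}$ with $x\in B$ and $|x|$ even. There are at least $2^{D-1}$ of them, and no edge of the cube meets two of them. So the events that they lie in $M_1$ are independent, and none occurs with probability at most $\exp(-2^{D-2}/n^2)\le e^{-2n}$. There are $3^n$ subcubes, and $3^ne^{-2n}<\frac12$.
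\end{poc}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M$ be the set of edges of $M_0$ that meet no edge of $M_1$. Let $\cP$ be the partition whose parts are the edges of $M\cup M_1$, together with all remaining vectors as points.

A vector $x$ is a \emph{defect} if $|x|\not\equiv0\pmod3$ and $x$ is not covered by $M$. A defect is \emph{old} if it is not covered by $M_0$, and \emph{new} otherwise. By Claim~\ref{claim:matching} and Proposition~\ref{prop:GK}(iii), there are $O(2^n/\sqrt n)$ old defects. Each edge of $M_1$ meets at most two edges of $M_0$, so there are at most $4\cdot2^n/n$ new defects.

\begin{claim}\label{claim:defects}
There is an absolute constant $\kappa>0$ such that the following holds for every $\cP$-closed subcube $B$ of dimension $d$.
\begin{enumerate}
\item[(i)] If $1\le d\le3$, then $B$ contains a defect or is an edge of $M$.
\item[(ii)] If $d\ge4$, then $B$ contains at least $\kappa2^d/d^2$ defects on levels $1\pmod3$, and at least $\kappa2^d/d^2$ defects on levels $2\pmod3$.
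\end{enumerate}
\end{claim}

\begin{poc}
Let $r$ be the lowest level of $B$, so that $B$ has $\binom dj$ vectors on level $r+j$. Since $B$ is closed, for each integer $h$ the matching $M$ pairs the non-defects of $B$ on level $3h+1$ with those on level $3h+2$.

For (i), suppose that $B$ has no defect. Then $r\not\equiv2\pmod3$. If $r\equiv1\pmod3$, then $\binom d0=\binom d1$, so $B$ is an edge of $M$. If $r\equiv0\pmod3$, then $\binom d1=\binom d2$, so $d=3$. In that case $M$ contains a perfect matching of the two middle levels of $B$. Both such perfect matchings are pinwheels, which contradicts Claim~\ref{claim:nopinwheel}.

For (ii), put $m=d+1\ge5$. For $0\le j\le m$,
\[
\Delta_j:=\binom dj-\binom d{j-1}=\binom mj\frac{m-2j}{m}.
\]
Suppose that $r+j\equiv2\pmod3$. If $\Delta_j>0$, then $B$ has at least $\Delta_j$ defects on level $r+j$. If $\Delta_j<0$, it has at least $|\Delta_j|$ defects on level $r+j-1$. One such $j$ occurs among the three largest integers below $m/2$, and another among the three smallest integers above $m/2$. Both lie in $[0,m]$ and within distance $3$ of $m/2$. So both satisfy $\binom mj=\Omega(2^m/m)$ and $|m-2j|\ge1$, and (ii) follows.
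\end{poc}

Apply Proposition~\ref{prop:merge} to $\cP$, and let $\cF$ be the resulting irreducible partition. Call a part of $\cF$ \emph{exceptional} if it is neither a point nor an edge of $M$. Let $X$ be the union of the exceptional parts.

\begin{claim}\label{claim:exceptional}
$|X|=O(2^n/\sqrt n)$.
\end{claim}

\begin{poc}
Every part of $\cF$ is proper and $\cP$-closed, so it has dimension less than $D$ by Claim~\ref{claim:sparse}. The exceptional parts are pairwise disjoint, and we divide them into three groups.

First consider those of dimension at most $3$. Each has at most $8$ vectors and contains a defect, by Claim~\ref{claim:defects}(i). Together they cover $O(2^n/\sqrt n)$ vectors.

Next consider those of dimension $d\ge4$ that contain at least $\kappa2^d/d^2$ new defects. Together they cover at most $\kappa^{-1}D^2\cdot4\cdot2^n/n$ vectors.

By Claim~\ref{claim:defects}(ii), any other exceptional part $B$ contains an old defect $u$ with $|u|\equiv1\pmod3$ and an old defect $v$ with $|v|\equiv2\pmod3$. By Claim~\ref{claim:matching}, there are blocks $c,c'$ with $b(u^c)=0$ and $a(v^{c'})=0$. Every $x\in B$ is within distance $D$ of both $u$ and $v$, so Proposition~\ref{prop:GK}(ii) gives
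\[
b(x^c)\le2D\qquad\text{and}\qquad a(x^{c'})\le2D.
\]
For fixed $c\ne c'$, a uniformly random $x\in\{0,1\}^n$ satisfies these inequalities with probability $O(D^2/n)$, by Proposition~\ref{prop:GK}(iii) and independence of the blocks. For $c=c'$ the probability is $O(D^3/n^{3/2})$. There are $25$ pairs $(c,c')$, and therefore
\[
\frac{|X|}{2^n}=O\Big(\frac1{\sqrt n}+\frac{D^2}{n}+\frac{D^3}{n^{3/2}}\Big)=O\Big(\frac1{\sqrt n}\Big).\qedhere
\]
\end{poc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Claim~\ref{claim:upper}. By enlarging $C$, it is enough to prove the lower bounds for large $n$.

Let $Z=\{x:|x|\equiv0\pmod3\}$, so that $|Z|=2^n/3+O(1)$. No edge of $M$ meets $Z$. Hence every vector of $Z\setminus X$ is a point of $\cF$, and $\cF$ has at least
\[
|Z|-|X|=\Big(\frac13-O\big(n^{-1/2}\big)\Big)2^n
\]
points. In particular $\cF$ has a point, so it is tight. Outside $X$, the weight $f$ associated with $\cF$ equals $1$ on $Z$ and is at least $\frac12$ elsewhere. By~\eqref{eq:count} and Claim~\ref{claim:exceptional},
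\[
|\cF|\ge|Z|+\frac12\big(2^n-|Z|\big)-|X|=\Big(\frac23-O\big(n^{-1/2}\big)\Big)2^n.\qedhere
\]
\end{proof}

\subsection{Comparison with Forcade's theorem}

Forcade~\cite{For} proved that the smallest maximal matching of the $n$-cube has $(\frac13+o(1))2^n$ edges. Such a matching gives a partition with $(\frac23-o(1))2^n$ parts in which no two points can be merged. This does not imply Theorem~\ref{thm:main}, because larger subcubes may still be closed.

For example, suppose that the levels $1$ and $2\pmod3$ are matched by $\varphi$ itself, with no division into blocks. Let $|x|\equiv0\pmod3$ and $b(x)\ge3$. The next three steps of the chain through $x$ span a $3$-dimensional subcube, and the partition restricts to a copy of~\eqref{eq:pinwheel} on it. So almost every part lies in a closed $3$-dimensional subcube. The function $\sigma$ is designed to avoid this.

\section{Homogeneous partitions: Proof of Theorem~\ref{thm:hom}}\label{sec:hom}

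Two partitions can be combined by letting a new coordinate choose between them, an operation used in~\cite{FH}. We apply it at exponentially many places at once.

Let $N=2^{k-3}$, and let $(g_j)_{j\in\mathbb Z_N}$ be a Hamilton cycle in $\{0,1\}^{k-3}$. In $\{0,1\}^3$, consider the path $P=\{000,100,110,111\}$. Its complement is $P+101$. Put $P_j=P$ for even $j$ and $P_j=P+010$ for odd $j$, and define
\[
C_j=\big(P_j\times\{g_j\}\big)\cup\big((P_j+111)\times\{g_{j+1}\}\big)\subseteq\{0,1\}^k.
\]

\begin{claim}\label{claim:cycles}
The sets $C_j$ are induced $8$-cycles that partition $\{0,1\}^k$. No proper subcube of $\{0,1\}^k$ is a union of some of them.
\end{claim}

\begin{poc}
The paths $P$ and $P+111$ are induced and meet exactly in their common ends $000$ and $111$. So each $C_j$ is an induced $8$-cycle. Only $C_j$ and $C_{j+1}$ meet $\{0,1\}^3\times\{g_{j+1}\}$, and they do so in the complementary sets $P_j+111=P_{j+1}+101$ and $P_{j+1}$. Hence the cycles form a partition.

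Suppose that a subcube is a union of cycles and contains $C_j$. Its first three coordinates are then free, so it contains $\{0,1\}^3\times\{g_{j+1}\}$. Thus it meets $C_{j+1}$, and therefore contains it. By induction it contains every cycle.
\end{poc}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
At most $2(k-2)$ vectors of $\{0,1\}^{k-3}$ are within distance $1$ of $g_j$ or $g_{j+1}$, and two cycles lie over each of them. So $C_j$ is joined by edges of the cube to fewer than $4k$ other cycles. Put $r=n-k$, so that $4k\le r\le N$. By coloring greedily and then splitting color classes, we find a surjection $\chi:\mathbb Z_N\to\{1,\dots,r\}$ such that no edge joins two distinct cycles of the same color.

Let $E_j^0$ and $E_j^1$ be the two perfect matchings of $C_j$. Let $\cF$ consist of the subcubes
\[
e\times\{z\in\{0,1\}^r:z_{\chi(j)}=\varepsilon\},\qquad j\in\mathbb Z_N,\quad\varepsilon\in\{0,1\},\quad e\in E_j^\varepsilon,
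\]
of $\{0,1\}^k\times\{0,1\}^r$. A vector $(x,z)$ lies in exactly one of them: $x$ determines $j$, then $z$ determines $\varepsilon$, and one edge of $E_j^\varepsilon$ contains $x$. Every part has codimension $(k-1)+1=k$. The partition is tight because $\chi$ is onto and the edges $e$ do not all have the same direction.

Let $B=B'\times B''$ be an $\cF$-closed subcube, where $B'\subseteq\{0,1\}^k$ and $B''\subseteq\{0,1\}^r$.

\smallskip
\noindent\textbf{Case 1.} Some coordinate $z_t$ is fixed in $B''$. Every part inside $B$ then fixes $z_t$ to the same value, so $B'$ lies in the union of the cycles of color $t$. Since $B'$ is connected, it lies in a single cycle. An induced $8$-cycle contains no subcube of dimension $2$. So $B'$ is an edge and $B$ is a single part.

\smallskip
\noindent\textbf{Case 2.} We have $B''=\{0,1\}^r$. If $x\in B'\cap C_j$, both edges of $C_j$ at $x$ give parts that meet $B$, and so both edges lie in $B'$. Hence $B'$ is a union of cycles. By Claim~\ref{claim:cycles}, $B$ is the whole cube.

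\smallskip
Thus $\cF$ is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $\cF$ be a tight partition whose parts all have dimension at least $\delta$. Theorem~\ref{thm:Tarsi} and~\eqref{eq:count} give $n+1\le|\cF|\le2^{n-\delta}$, which is the upper bound. For the lower bound, let $k=\lceil\log_2n\rceil+3$. When $n\ge45$, we have $k\ge9$ and $5k\le n\le2^{k-3}$. Theorem~\ref{thm:hom} then gives $\delta(n)\ge n-k$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} places $\frac23-s(n)/2^n$ between constant multiples of $1/n$ and $1/\sqrt n$, and we do not know its true order. Any matching between the ordinary levels $1$ and $2\pmod3$ misses a fraction of order $1/\sqrt n$ of their vectors, because consecutive levels have different sizes. A better error term therefore needs a different choice of points.

Our counterexamples are asymptotic, and we have not determined the least $n$ for which Conjecture~\ref{conj:size} or Conjecture~\ref{conj:points} fails. It would also be interesting to close the factor of $8$ between Theorem~\ref{thm:hom} and the bound $n<2^k$.

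\begin{thebibliography}{9}

\bibitem{AL}
R.~Aharoni and N.~Linial.
\newblock Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas.
\newblock {\em J. Combin. Theory Ser. A}, 43:196--204, 1986.

\bibitem{CWXY}
X.~Cheng, M.~Wang, Z.~Xu, and C.~H. Yip.
\newblock Exact values and improved bounds on $k$-neighborly families of boxes.
\newblock arXiv preprint, January 2023.

\bibitem{FH}
Y.~Filmus, E.~A. Hirsch, S.~Kurz, A.~Riazanov, A.~Smal, and M.~Vinyals.
\newblock Irreducible subcube partitions.
\newblock {\em Electron. J. Combin.}, 30(3), 2023.

\bibitem{For}
R.~Forcade.
\newblock Smallest maximal matchings in the graph of the $d$-dimensional cube.
\newblock {\em J. Combin. Theory Ser. B}, 14:153--156, 1973.

\bibitem{GK}
C.~Greene and D.~J. Kleitman.
\newblock Strong versions of Sperner's theorem.
\newblock {\em J. Combin. Theory Ser. A}, 20:80--88, 1976.

\bibitem{KZ}
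O.~Kullmann and X.~Zhao.
\newblock Unsatisfiable hitting clause-sets with three more clauses than variables.
\newblock arXiv preprint, 2016.

\bibitem{PS}
T.~Peitl and S.~Szeider.
\newblock Are hitting formulas hard for resolution?
\newblock {\em Discrete Appl. Math.}, 337:173--184, 2023.

\bibitem{Per}
A.~L. Perezhogin.
\newblock On special perfect matchings in a Boolean cube (in Russian).
\newblock {\em Diskretn. Anal. Issled. Oper. Ser. 1}, 12(4):51--59, 2005.

\end{thebibliography}

\end{document}
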